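\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Korobov-type exponential sums at the threshold $\exp(\sqrt{\log m})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We consider the sums $\sum_{n=1}^N e^{2\pi i ab^n/m}$ for a fixed base $b$ and an arbitrary modulus $m$. Suppose the period of $a/m$ in base $b$ is at least $\exp((\log m)^\theta)$, where $\theta>1/2$. We show that the complete sum is at most $1-c$ times its length, and that each string of digits occurs in the period at least $c$ times as often as expected, where $c>0$ depends only on $\theta$. For squarefree $m$, in particular for primes, the same holds on every stretch of $\exp((\log m)^\theta)$ digits. All of these statements are false for $\theta=1/2$. The proof rests on entropy inequalities.
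\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Korobov-type exponential sum
\begin{equation}\label{eq:sum}
\sum_{n=1}^N e\left(\frac{a}{m}b^n\right),
\end{equation}
where $b\ge2$, $\gcd(ab,m)=1$ and $e(z)=e^{2\pi iz}$. Its terms have period $T=\ord(b,m)$, as do the base-$b$ digits of $a/m$. The basic question is how large $T$ and $N$ must be before \eqref{eq:sum} is forced to cancel and the digits are forced to be varied.

Korobov's classical estimate \cite{Korobov} handles $N>m^{1/2+\epsilon}$. Sum-product methods \cite{BGK,Bourgain05} handle complete sums with $T>m^\epsilon$, and for prime $m$ they reach $T\ge\exp(C\log m/\log\log m)$ \cite{Bourgain09}. For $m$ composed of a fixed set of primes, Vandehey \cite{Vandehey} reached a comparable range for incomplete sums by differencing. For powers of one odd prime, Korobov \cite{Korobov} reached $\exp((\log m)^{2/3+\epsilon})$ by Vinogradov's method. These results all give the bound $o(N)$. For prime $m$ and much shorter periods, Konyagin \cite{Konyagin} bounded the complete sum by $T(1-c(\epsilon)(\log m)^{-1-\epsilon})$, which allows almost every digit to be zero.

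We determine the exponent at which a constant saving sets in, with no assumption on the factorization of $m$ in the complete case.

\begin{thm}\label{thm:main}
For every $\theta>1/2$ there is $c=c(\theta)>0$ with the following property. Let $b\ge2$, let $I\subset[0,1)$ be an interval, let $m\ge m_0(\theta,b,I)$ and let $\gcd(ab,m)=1$. Assume that $T=\ord(b,m)\ge\exp((\log m)^\theta)$, and that either
\begin{enumerate}
\item $N=T$; or
\item $m$ is squarefree and $N\ge\exp((\log m)^\theta)$.
\end{enumerate}
Then
\[
\left|\sum_{n=1}^N e\left(\frac am b^n\right)\right|\le(1-c)N,
\qquad
\#\left\{n\le N:\left\{\frac am b^n\right\}\in I\right\}\ge c|I|N .
\]
\end{thm}

Since $c$ does not depend on $I$, every limiting distribution of these points dominates $c$ times Lebesgue measure. We do not prove the bound $o(N)$. The range of $\theta$, however, is best possible.

\begin{thm}\label{thm:sharp}
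For every $b\ge2$ there is a sequence of reduced fractions $a/m$, with $m$ squarefree and coprime to $b$, such that $\log T\gg\sqrt{\log m\log\log m}$ and the mean of $\|ab^n/m\|$ over a period tends to $0$, provided the numbers $(b^p-1)/(b-1)$ are squarefree for a positive proportion of the primes $p$. If $m$ is not required to be squarefree, such a sequence exists unconditionally.
\end{thm}

Thus sharpness is unconditional in case (1); in case (2) it depends on the stated proviso. One step of the proof applies to any geometric progression, and so to any multiplicative subgroup.

\begin{thm}\label{thm:reps}
Let $\theta>1/2$ and $\eta>0$. There is $c>0$ such that the following holds for all large primes $p$. If $\exp((\log p)^\theta)\le N<\ord(g,p)$ and $s\ge(\log p)^{1+\eta}/\log N$, then each residue modulo $p$ has at most $N^sp^{-c}$ representations $g^{x_1}+\dots+g^{x_s}$ with $1\le x_i\le N$.
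\end{thm}

Such a bound requires $s\ge c\log p/\log N$, so the number of summands is nearly optimal.

The method is as follows. If the points $ab^n/m$ nearly avoid an interval, then many short sums of powers of $b$ are frequencies at which a Korobov-type sum is large. A version of Theorem \ref{thm:reps} says that there are few such frequencies, and we reach a contradiction by showing that the short sums are well spread. In both steps ``short'' must mean fewer than $\sqrt{\log m}$ terms. The main new tool is a lengthening lemma, which converts concentration of short sums into concentration of sums with $(\log m)^C$ terms.

Our entropy arguments owe much to Gowers, Green, Manners and Tao \cite{GGMT} and to Raghavan \cite{Raghavan}; see \cite{CZ} for related results on slow growth of sums in $\mathbb F_2^n$. Entropy growth for convolutions of measures invariant under multiplication by $b$ goes back to Lindenstrauss, Meiri and Peres \cite{LMP}.

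Section \ref{sec:prior} collects known tools. Section \ref{sec:long} treats long sums of powers, Section \ref{sec:length} proves and iterates the lengthening lemma, and Section \ref{sec:short} treats short sums. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:main}, and Section \ref{sec:app} has the applications to digits.

We write $\|x\|$ for the distance to the nearest integer and $\rad m$ for the product of the primes dividing $m$. Implied constants may depend on the fixed parameters of the statement at hand, but never on $m$, $a$, $g$, $r$ or $N$. The symbol $o(\cdot)$ refers to $m\to\infty$.

\section{Prior results}\label{sec:prior}

In Sections \ref{sec:prior}--\ref{sec:short} we fix $0<\epsilon\le1/200$, take $m$ sufficiently large, and put
\[
K=\lceil\log m\rceil,\quad K^{1/2+50\epsilon}\le r\le K,\quad R=\lceil e^r\rceil,\quad d=K/r,\quad \gamma_j=rK^{-j\epsilon}.
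\]
An integer $g$ coprime to $m$ is \emph{admissible} if, for every $1\le t\le R$, the largest divisor of $m$ composed of primes dividing $g^t-1$ is at most $\exp(K^{1-\epsilon})$. In these sections $g$ is always admissible.

\subsection{On entropy}

We write $H$ for Shannon entropy, $I(\cdot:\cdot)$ for mutual information, $\TV$ for total variation distance, and $U^{*n}$ for the sum of $n$ independent copies of $U$. For random variables in a finite abelian group, put
\[
\rho(U;W)=H(U+W)-H(W)=I(U:U+W),
\]
computed with independent copies. Note that $0\le\rho(U;W)\le H(U)\le H(W)+\rho(U;W)$. The next lemma is standard Ruzsa calculus \cite{Tao,GGMT}.

\begin{lem}\label{lem:calc}
\begin{enumerate}
\item For independent summands, $\rho(U;W+W')\le\rho(U;W)$ and $\rho(U;W)\le\rho(U+U';W)\le\rho(U;W)+\rho(U';W)$.
\item If the $W_i$ are independent, the $U_i$ have any joint law, and $c_i\in\Z$, then $\rho(\sum c_iU_i;\sum c_iW_i)\le\sum\rho(U_i;W_i)$.
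\item $\rho(U;W')\le\rho(U;W)+\rho(W;W')$.
\item $\rho(-U;W)\le\rho(U;W)+\rho(W;W)$. Also $\rho(cW;W)\le2c\,\rho(\pm W;W)$ for each integer $c\ge1$ and either sign.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from the data processing inequality and subadditivity. For (3), use $H(U+W')\le H(U+W+W')$ and (1). The first part of (4) is Ruzsa's triangle inequality. For the second, apply (3) with $(\pm W)^{*c}$ in the middle, then (2) and (1).
\end{proof}

The following is a form of the fibring inequality of \cite{GGMT}, iterated as in \cite{Raghavan}.

\begin{lem}\label{lem:fibre}
Let $W_1,\dots,W_n$ be independent, let $S_j=W_1+\dots+W_j$, and let $W_j^z$ be $W_j$ conditioned on $S_j=z$. With $z$ distributed as $S_j$,
\begin{align*}
\sum_{j=1}^nH(W_j)&=H(S_n)+\sum_{j=2}^n\E_zH(W_j^z),\\
\sum_{j=1}^n\rho(U;W_j)&\ge\rho(U;S_n)+\sum_{j=2}^n\E_z\rho(U;W_j^z)-\bigl(H(U^{*n})-H(U)\bigr).
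\end{align*}
\end{lem}

\begin{proof}
The identity is the sum of the relations $H(S_{j-1})+H(W_j)=H(S_j)+H(W_j\mid S_j)$. Let $U_j$ be independent copies of $U$ with partial sums $T_j$, and apply the identity to the $U_j+W_j$. We have $H(T_n+S_n)\ge H(U+S_n)$ and
\[
H(U_j+W_j\mid T_j+S_j)\ge H(U_j+W_j\mid T_j,S_j)\ge H(U_j+W_j\mid S_j)-I(U_j:T_j).
\]
The terms $I(U_j:T_j)=H(T_j)-H(T_{j-1})$ telescope. Now subtract the identity for the $W_j$.
\end{proof}

We also need the inequality behind the entropic Balog--Szemer\'edi--Gowers theorem \cite{Tao}.

\begin{lem}\label{lem:bsg}
If $B$ and $C$ are conditionally independent given $A$, then
\[
H(B+C)\le H(B+A)+H(C-A)+H(A)-H(A\mid B)-H(A\mid C).
\]
\end{lem}

\begin{proof}
Each of $(B,C)$ and $(B+A,C-A)$ determines $B+C$, and together they determine $(A,B,C)$. Apply submodularity and subadditivity, and use $H(A,B,C)=H(A,B)+H(A,C)-H(A)$.
\end{proof}

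Marton's inequality \cite{Marton} says that a law on $k$-tuples with relative entropy $D$ from a product law can be coupled with that law so that on average at most $\sqrt{kD/2}$ coordinates differ. The case $k=1$ is Pinsker's inequality. By Fano's inequality, laws on $\Z/m\Z$ at distance $\TV\le1/K$ have entropies within $2$ of each other.

\subsection{Konyagin's lemma}

This is a crude form of a lemma in \cite{Konyagin}, adapted to composite moduli.

\begin{lem}\label{lem:kon}
Let $z=g^t$ with $1\le t\le e^{r/2}$, and let $c/q$ be a reduced fraction with $q\mid m$. If $\|cz^j/q\|\le K^{-2}$ for $0\le j<K^5$, then $\log q\le K^{1-\epsilon}$.
\end{lem}

\begin{proof}
Assume $q>1$, and choose integers $y_j\equiv cz^j\pmod q$ with $|y_j|\le q/K^2$. By the pigeonhole principle, $F(z)\equiv0\pmod q$ for some monic $F$ of degree at most $2K$, with coefficients in $\{0,\pm1\}$ and $F(0)\ne0$. The $y_j$ satisfy the recurrence given by $F$, since the relevant sums are multiples of $q$ of size less than $q$. Extend the sequence by this recurrence. Let $P\mid F$ be its minimal polynomial, of degree $D$, with companion matrix $C$. Then $q\mid P(z)$.

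The matrices $Y_j=(y_{j+u+v})_{0\le u,v<D}$ satisfy $Y_j=C^jY_0$, and $\det Y_0$ is a non-zero integer. For $j=K^5-4K$, Cramer's rule bounds the entries of $C^j$ by $D!\,q^D=e^{O(K^2)}$. So every root of $P$ has modulus at most $1+O(K^{-3})$. Blanksby and Montgomery \cite{BM} showed that a non-zero algebraic integer of degree $n$, all of whose conjugates have modulus at most $1+(30n^2\log6n)^{-1}$, is a root of unity. Hence the roots of $P$ are roots of unity.

Their distinct orders $n_i$ satisfy $\sum\phi(n_i)\le2K$. So there are at most $K^{1/2+o(1)}$ of them, and their product $n$ is at most $e^{r/2}$. Every prime factor of $q$ divides $g^{tn}-1$, and admissibility finishes the proof.
\end{proof}

\subsection{Dense sets of integers}

Call $S\subset\Z$ \emph{$\gamma$-dense} if it lies among $R$ consecutive integers and $|S|\ge Re^{-\gamma}$. As $\sum_t|S\cap(S+t)|=|S|^2$, at least $|S|/4$ integers $t\in[0,R)$ have $|S\cap(S+t)|\ge|S|^2/4R$. We call these $t$ \emph{popular}. If $S$ is $\gamma$-dense and $\gamma\ge2$, the popular $t$ form a $2\gamma$-dense set, and $S\cap(S+t)$ is $3\gamma$-dense for each of them.

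The next lemma uses the pigeonhole argument of Croot, Ruzsa and Schoen \cite{CRS}. Put $h_0=\lceil27/\epsilon\rceil$.

\begin{lem}\label{lem:crs}
If $S$ is $\gamma_2$-dense, there is $1\le t\le e^{r/2}$ such that each $jt$ with $0\le j<K^{27}$ is a sum of $h_0$ elements of $S-S$.
\end{lem}

\begin{proof}
Assume $S\subset[0,R)$. Let $n=\lceil K^\epsilon\rceil$ and $J=\{vn^i:0\le v<n,\ 0\le i<h_0\}$. For $j\in J$ choose integers $c_j\in(-R,R)$ independently and uniformly. A given $1\le u\le e^{r/2}$ satisfies $c_j+ju\in S$ for all $j\in J$ with probability at least $(e^{-\gamma_2}/2)^{h_0n}=e^{-o(r)}$. So for some choice of the $c_j$, two values of $u$ do so. Let $t$ be their difference, and expand $j<K^{27}$ in base $n$.
\end{proof}

\section{Long sums of powers}\label{sec:long}

For $E\subset\Z$, let $\langle E\rangle_n$ be the set of sums of at most $n$ terms $\pm g^x$ with $x\in E$. For $q\mid m$, let $\sigma_q(E,n)$ be the logarithm of its size modulo $q$. This section proves the following.

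\begin{prop}\label{prop:long}
For each $\eta>0$ there is an integer $C=C(\epsilon,\eta)$ such that $\sigma_m(E,K^C)\ge(1-\eta)K$ for every $\gamma_5$-dense set $E$.
\end{prop}

We need three lemmas. In them $q\mid m$, random variables take values in $\Z/q\Z$, and
\[
\delta(U)=H(U^{*K^{21}})-H(U).
\]
The first lemma extracts a subgroup from approximate invariance.

\begin{lem}\label{lem:subgroup}
Suppose $\rho(g^tW;W)\le\lambda$ for all $t$ in a $\gamma_2$-dense set. For any $U$ and $0<\kappa\le1$, put
\[
\beta=\rho(U;W)+2h_0\lambda+\kappa H(W)+\delta(U)+1 .
\]
Then some $q_0\mid q$ has $H(U\bmod q_0)\le\beta$ and $\log(q/q_0)\le\beta/\kappa+5K^{1-\epsilon}$.
\end{lem}

\begin{proof}
The function $t\mapsto\rho(g^tW;W)$ is even, and is subadditive by Lemma \ref{lem:calc}(3). So Lemma \ref{lem:crs} gives $z=g^t$, with $1\le t\le e^{r/2}$, such that $\rho(z^jU;W)\le\rho(U;W)+2h_0\lambda$ for $0\le j<K^{27}$. Let $V$ minimize
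\[
F(V)=K^{-27}\sum_{0\le j<K^{27}}\rho(z^jU;V)+\kappa H(V)
\]
over all laws on $\Z/q\Z$. The minimum $F_0$ is at most $\beta-\delta(U)-1$. Shifting $j$ gives $F(z^iV)\le F_0+K^{-21}$ for $0\le i<K^5$.

Let $S$ be the sum of $K^{21}$ independent variables, consisting of $K^{16}$ copies of $z^iV$ for each $0\le i<K^5$. Apply Lemma \ref{lem:fibre} with each $z^jU$. Every conditioned variable has $F\ge F_0$, so
\begin{equation}\label{eq:HS}
\kappa H(S)\le F(S)\le F_0+1+\delta(U)\le\beta .
\end{equation}

Let $Z$ be the difference of two independent copies of $V$. For each prime $p\mid q$, let $p^{e_p}$ be the largest power of $p$ dividing $q$ with $\PP(p^{e_p}\nmid Z)\le K^{-3}$. Put $q_0=\prod p^{e_p}$. There are at most $K$ such primes, so $V\bmod q_0$ has an atom of mass at least $1-K^{-2}$, and hence entropy at most $1$. Reducing modulo $q_0$ gives $\rho(z^jU;V)\ge H(U\bmod q_0)-1$ for every $j$. Therefore $H(U\bmod q_0)\le F_0+1\le\beta$.

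It remains to bound $H(S)$ from below. For $\xi\in\Z/q\Z$, write $\widehat V(\xi)=\E\,e(\xi V/q)$ and let $q_\xi$ be the reduced denominator of $\xi q_0/q$. Suppose that $|\widehat V(\xi z^i)|^2\ge1-K^{-15}$ for all $i<K^5$. Then $\E\|\xi z^iZ/q\|^2\le K^{-15}$, so with probability at least $1-K^{-4}$ we have $\|\xi z^iZ/q\|\le K^{-3}$ for all these $i$. For each $p\mid q/q_0$, some value $Z_p$ with this property is not divisible by $p^{e_p+1}$.

For each such $p$, a random subset sum $Z^*$ of these values is not divisible by $p^{e_p+1}$ with probability at least $1/2$. So for some $Z^*$ the denominator of $\xi Z^*/q$ is at least $q_\xi^{1/2}$. As $\|\xi z^iZ^*/q\|\le K^{-2}$, Lemma \ref{lem:kon} gives $\log q_\xi\le2K^{1-\epsilon}$.

At most $q_0\exp(4K^{1-\epsilon})$ values of $\xi$ satisfy this last inequality. All others have $|\widehat S(\xi)|^2\le(1-K^{-15})^{K^{16}}\le1/q$. By Parseval's identity,
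\[
H(S)\ge-\log\sum_x\PP(S=x)^2\ge\log(q/q_0)-5K^{1-\epsilon}.
\]
Combine this with \eqref{eq:HS}.
\end{proof}

The second lemma turns a partial overlap between $U$ and its dilates into approximate invariance.

\begin{lem}\label{lem:invariant}
Let $0<c<1$ and $D>0$, let $1/\tau$ be a positive integer, and let $\gamma\ge2+\log(2/\tau)$. Suppose that $H(U)\le D$, $\delta(U)\le\tau D$, and $\rho(g^tU;U)\le H(U)-cD$ for all $t$ in a $\gamma$-dense set. Then there is $W$ with
\[
H(W)\le4D/c^2,\qquad\rho(U;W)\le H(U)-cD/2,
\]
such that $\rho(g^tW;W)\le18\sqrt\tau D/c^2$ for all $t$ in a $4^{1/\tau}\gamma$-dense set.
\end{lem}

\begin{proof}
Let $f(x)=\frac c2\sqrt{Dx}$. Let $\Phi_i$ be the minimum of
\[
\max_{u\in S}\rho(g^uU;W)+f(H(W))
\]
over all $W$ and all $4^i\gamma$-dense $S$. The $\Phi_i$ are non-negative and non-increasing, and $\Phi_0\le H(U)-cD/2$. Choose $i<1/\tau$ with $\Phi_i-\Phi_{i+1}\le\tau D$, and let $(S,W)$ attain $\Phi_i$. After translating $S$ and dilating $W$ we may assume $0\in S$. The two displayed bounds follow.

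Let $t$ be popular for $S$, let $W'$ be an independent copy of $g^tW$, and put $w=H(W)$ and $\Delta=\rho(W';W)\le w$. We may assume $w>0$. Choose a random law $V$ as follows: with probability $1/2$ take that of $W+W'$, and otherwise take that of $W'$ conditioned on a random value of $W+W'$. The mean entropies in the two cases are $w+\Delta$ and $w-\Delta$, so
\[
\E f(H(V))\le f(w)\left(1-\frac{\Delta^2}{8w^2}\right).
\]
For $u\in S\cap(S+t)$, both $\rho(g^uU;W)$ and $\rho(g^uU;W')$ are at most $\Phi_i-f(w)$. By Lemma \ref{lem:fibre} with $n=2$, averaged over these $u$, some $V$ satisfies
\[
\E_u\rho(g^uU;V)+f(H(V))\le\Phi_i+\frac{\tau D}2-\frac{f(w)\Delta^2}{8w^2}.
\]
By Markov's inequality, $\rho(g^uU;V)$ exceeds its mean by at most $\tau D$ for a proportion at least $\tau/2$ of the $u$. These $u$ form a $4^{i+1}\gamma$-dense set. Comparison with $\Phi_{i+1}$ gives $f(w)\Delta^2\le20\tau Dw^2$, and so $\Delta^2\le320\tau D^2/c^4$.
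\end{proof}

We will apply both lemmas with $U$ uniform on $\langle E\rangle_n\bmod q$. With $\sigma^*=\sigma_q(E,K^{21}n)$ and $q'\mid q$, this choice satisfies
\begin{align}
\delta(U)&\le\sigma^*-H(U),\label{eq:U1}\\
H(U\bmod q')&\ge H(U)-\sigma^*+\sigma_{q'}(E,n),\label{eq:U2}\\
\rho(g^tU;U)&\le2\sigma^*-H(U)-\sigma_q(E\cap(E+t),n).\label{eq:U3}
\end{align}
The first is clear. Write $A=\langle E\rangle_n\bmod q$. For \eqref{eq:U2}, translate the part of $A$ in one class modulo $q'$ by one element of $A$ from each occupied class. The translates are disjoint subsets of $A+A$, which bounds the size of that part. For \eqref{eq:U3}, the set $A'=\langle E\cap(E+t)\rangle_n\bmod q$ lies in $A\cap g^tA$. All these sets are symmetric, so Ruzsa's triangle inequality gives $|A'|\,|A+g^tA|\le|A+A|^2$.

\begin{lem}\label{lem:weak}
There is an integer $C_0=C_0(\epsilon)$ such that every $\gamma_4$-dense $E$ and every $q\mid m$ satisfy
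\[
\log q\ll\sigma_q(E,K^{C_0})+K^{1-\epsilon}\log K .
\]
\end{lem}

\begin{proof}
Put $c_0=6^{-1/\epsilon}$, $c=c_0/8$ and $\kappa=c^3/16$. Choose an integer $1/\tau$ so large that $36h_0\sqrt\tau/c^2+3\tau<c/4$, and let $k=K^{21/\tau}$.

Let $\dim_qE$ be the largest size of a set $\Lambda\subset E$ admitting no non-trivial relation $\sum_{x\in\Lambda}c_xg^x\equiv0\pmod q$ with $|c_x|\le k$. The sums with $0\le c_x\le k$ are then distinct, so
\begin{equation}\label{eq:dim}
\dim_qE\le K,\qquad\sigma_q(E,k^2)\ge\dim_qE\cdot\log k .
\end{equation}
Let $\mu(\gamma,q)$ be the least value of $\dim_qE$ over $\gamma$-dense $E$. It vanishes only if $q\le k$.

\begin{claim}
Let $\gamma_4\le\gamma\le\gamma_3$ and $\mu=\mu(\gamma,q)\ge1$. Put $D=6\mu\log k$ and $Y=D/\kappa+5K^{1-\epsilon}$. Then some $q'\mid q$ has $\log(q/q')\le Y/\tau$ and $\mu(6\gamma,q')\le c_0\mu$.
\end{claim}

\begin{proof}[Proof of claim]
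Suppose not. Take a $\gamma$-dense set of dimension $\mu$, with its set $\Lambda$. For each of its elements $x$, some $jg^x$ with $1\le j\le k$ is a combination of the $g^y$, $y\in\Lambda$, with coefficients at most $k$ in size. Keeping the most common $j$ leaves a $2\gamma$-dense set $E$ with
\[
\sigma_q(E,k^3)\le\log k+\mu\log(2k^4+1)\le D .
\]

Start from the pair $(q,k^3)$ and perform the following step $1/\tau$ times. Divide the second entry by $K^{21}$. Then replace the first entry by a divisor of index at most $e^Y$, chosen to make $\sigma$ as small as possible. The value of $\sigma$ stays in $[0,D]$ and never increases, so some step lowers it by at most $\tau D$. This gives $n\ge k^2$ and $\tilde q\mid q$ with $\log(q/\tilde q)\le Y/\tau$ and
\[
\sigma_{\tilde q}(E,K^{21}n)\le\sigma_{q'}(E,n)+\tau D
\quad\text{whenever }q'\mid\tilde q,\ \log(\tilde q/q')\le Y .
\]
Let $U$ be uniform on $\langle E\rangle_n\bmod\tilde q$. By \eqref{eq:U1} and \eqref{eq:U2}, we have $\delta(U)\le\tau D$ and
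\begin{equation}\label{eq:stable}
H(U\bmod q')\ge H(U)-\tau D\quad\text{for all such }q' .
\end{equation}

If $t$ is popular for $E$, then $E\cap(E+t)$ is $6\gamma$-dense. By our supposition its dimension modulo $\tilde q$ exceeds $c_0\mu$. So \eqref{eq:U3} and \eqref{eq:dim} give
\[
\rho(g^tU;U)\le H(U)+2\tau D-c_0D/6\le H(U)-cD .
\]
Apply Lemma \ref{lem:invariant} and then Lemma \ref{lem:subgroup}, both modulo $\tilde q$. This is allowed since $O(\gamma_3)\le\gamma_2$. As $\tau D\ge1$,
\[
\beta\le H(U)-\frac{cD}2+\frac{36h_0\sqrt\tau D}{c^2}+\frac{cD}4+\tau D+1<H(U)-\tau D .
\]
The resulting $q_0$ has $\log(\tilde q/q_0)\le Y$ and violates \eqref{eq:stable}.
\end{proof}

Apply the claim repeatedly, starting from $(\gamma_4,q)$. After $i$ steps $\mu\le c_0^iK$. So as long as $\mu\ge1$ we have $6^i\le K^\epsilon$, and the claim applies again. After $O(\log K)$ steps $\mu=0$ and the modulus is at most $k$. Summing the losses,
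\[
\log q\ll\mu(\gamma_4,q)\log k+K^{1-\epsilon}\log K .
\]
The lemma follows from \eqref{eq:dim}, with $K^{C_0}=k^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}]
Let $1/\tau$ be a large integer. For $0\le i\le1/\tau$, put $n_i=K^{C_0+21(1/\tau-i)}$, and let $v_i$ be the least value of $\sigma_m(E,n_i)$ over $3^i\gamma_5$-dense $E$. These numbers are non-increasing, so $v_i-v_{i+1}\le\tau K$ for some $i$. Let $E$ attain $v_i$, and let $U$ be uniform on $\langle E\rangle_{n_{i+1}}\bmod m$. Then $v_{i+1}\le H(U)\le v_i$.

By \eqref{eq:U1} and \eqref{eq:U3}, $\rho(U;U)\le\delta(U)\le\tau K$, and $\rho(g^tU;U)\le2\tau K$ for popular $t$. Lemma \ref{lem:subgroup}, with $W=U$ and $\kappa=\sqrt\tau$, gives $q_0\mid m$ with
\[
H(U\bmod q_0)=O(\sqrt\tau K),\qquad\log(m/q_0)\le v_0+O(\sqrt\tau K).
\]
By \eqref{eq:U2} and Lemma \ref{lem:weak}, the first bound forces $\log q_0=O(\sqrt\tau K)$. Hence $v_0\ge K-O(\sqrt\tau K)$. The implied constants depend only on $\epsilon$, so we may take $\tau$ small in terms of $\epsilon$ and $\eta$.
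\end{proof}

\section{The lengthening lemma and its iteration}\label{sec:length}

Let $R\le N\le\exp(K^2)$. A \emph{system of length $M$} is a random tuple $x\in\{1,\dots,N\}^M$ together with a finite-valued random variable $\omega$. The coordinates need not be independent. The \emph{defect} of the system is $\log N-H(x\mid\omega)/M$. For $v\in\Z^M$ put
\[
v\cdot x=\sum_{i=1}^Mv_ig^{x_i}\bmod m,\qquad u_l=\max_{\|v\|_\infty\le2^l}H(v\cdot x\mid\omega).
\]

\begin{lem}\label{lem:length}
Let $l\ge1$ and $\lambda>0$, and suppose a system of length $M$ has $u_l\le u$. Then there is a system, with defect larger by at most $K/M$, that has either
\begin{enumerate}
\item length $M$ and $u_{l-1}\le u-\lambda$; or
\item length $2M$ and $u_{l-1}\le u+2\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v,v'$ range over vectors with entries at most $2^{l-1}$ in size. Apply the minimax theorem to the matrix with entries $H(v\cdot x\mid v'\cdot x,\omega)$.

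One possibility is that some distribution of $v'$ has $\E_{v'}H(v\cdot x\mid v'\cdot x,\omega)\le u-\lambda$ for every $v$. Draw $v'$ independently from it, and replace $\omega$ by $(\omega,v',v'\cdot x)$. This lowers $H(x\mid\omega)$ by at most $K$ and gives (1).

Otherwise some distribution of $v$ has $\E_vH(v\cdot x\mid v'\cdot x,\omega)\ge u-\lambda$ for every $v'$. Draw $v$ independently from it, and put $\omega'=(\omega,v)$ and $A=v\cdot x$. Let $y$ be a conditionally independent copy of $x$ given $(\omega',A)$, so that $v\cdot y=A$ also. The new system is $((x,y),\omega')$, and $H(x,y\mid\omega')\ge2H(x\mid\omega)-K$.

Let $B=v'\cdot x$ and $C=v''\cdot y$, where $v',v''$ have entries at most $2^{l-1}$ in size. Given $\omega'$, each of $B+A=(v'+v)\cdot x$, $C-A=(v''-v)\cdot y$ and $A$ has entropy at most $u$. By Lemma \ref{lem:bsg},
\[
H(B+C\mid\omega')\le3u-2(u-\lambda)=u+2\lambda.\qedhere
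\]
\end{proof}

Iterating the lemma brings short sums within reach of Proposition \ref{prop:long}.

\begin{prop}\label{prop:iterate}
For each $0<\eta<1$ there is an integer $l=O_{\epsilon,\eta}(\log K)$ such that every system of length $M\ge dK^{6\epsilon}$ and defect at most $\gamma_6$ has $u_l>(1-\eta)K$.
\end{prop}

\begin{proof}
Let $n=K^C$ come from Proposition \ref{prop:long} with $\eta/8$ in place of $\eta$. Put
\[
\zeta=(nK)^{-10},\quad J=\lceil\log_2(K^3/\zeta)\rceil,\quad\lambda=\frac{\eta K}{4J},\quad l=\lceil4J/\eta\rceil+3J,
\]
and suppose $u_l\le(1-\eta)K$. Apply Lemma \ref{lem:length} until case (2) has occurred $J$ times. Entropy is non-negative, so case (1) occurs at most $K/\lambda+2J$ times, and at most $l$ steps are used. We reach a system of length $M'\ge K^3/\zeta$ with $u_0\le(1-\eta/2)K$. As $K/M\le\gamma_6$, its defect is $O(\gamma_6\log K)$.

Let $v$ be independent and uniform in $\{0,1\}^{M'}$. If the mean over $i$ of $I(x_i:v\cdot x\mid\omega,v)$ exceeds $\zeta$, adjoin $(v,v\cdot x)$ to $\omega$ and repeat with a fresh $v$. Each repetition lowers the mean of $H(x_i\mid\omega)$ by more than $\zeta$, so there are at most $K^2/\zeta$ of them. Together they raise the defect by at most $1$, and they do not increase $u_0$. So we may assume that this mean is at most $\zeta$.

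Put $W=\sum_{j\ne i}v_jg^{x_j}$ and $W^*=W+g^{x_i}$. By Markov's inequality we can fix $i$, the $v_j$ with $j\ne i$, and the value of $\omega$, so that under the conditioned law
\begin{gather*}
H(W)\le(1-\eta/4)K,\qquad H(x_i)\ge\log N-O(\gamma_6\log K),\\
I(x_i:W)+I(x_i:W^*)=O(\zeta).
\end{gather*}
Let $y$ have the law of $x_i$. Applying Pinsker's inequality to both mutual informations gives $\E_y\TV(W+g^y,W^*)=O(\sqrt\zeta)$. So the set
\[
E_0=\{1\le y\le N:\TV(W+g^y,W^*)\le1/(2nK)\}
\]
has probability at least $1-K^{-2}$, and $\log|E_0|\ge H(x_i)-2$. In particular $E_0$ contains a $\gamma_5$-dense set.

Fix $y_0\in E_0$, and let $Z$ be the set of sums of at most $n$ terms $\pm(g^y-g^{y_0})$, $y\in E_0$, taken modulo $m$. Each $z\in Z$ has $\TV(W+z,W)\le1/K$. Adding to $W$ an independent uniform element of $Z$ shows that $\log|Z|\le H(W)+2$. Therefore
\[
\sigma_m(E_0,n)\le\log\bigl((2n+1)|Z|\bigr)\le(1-\eta/4+o(1))K,
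\]
contrary to Proposition \ref{prop:long}.
\end{proof}

\section{Short sums of powers}\label{sec:short}

Proposition \ref{prop:iterate} allows coefficients as large as $K^{O(1)}$. We now remove them in two ways.

\subsection{Any ratio, and the proof of Theorem \ref{thm:reps}}

Here we pay a constant factor, using binary expansions as in Bukh's work on sums of dilates \cite{Bukh}.

\begin{prop}\label{prop:reps}
There is $c_1=c_1(\epsilon)\in(0,1)$ with the following property. If $s\ge dK^{7\epsilon}$ and $x_1,\dots,x_s$ are independent and uniform in $\{1,\dots,R\}$, then $\sum g^{x_i}$ takes no value modulo $m$ with probability greater than $m^{-c_1}$.
\end{prop}

\begin{proof}
Let the likeliest value have probability $e^{-h}$, so that $h\le K$, and condition $x$ on that value. Then $x$ is exchangeable, and $H(x_I)\ge|I|\log R-h$ for every set $I$ of indices. The partial sum $S_I=\sum_{i\in I}g^{x_i}$ is determined both by $x_I$ and by the other coordinates. Hence $H(S_I)\le I(x_I:x_{I^c})\le h$.

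Let $f(k)=\max_{|I|\le k}H(S_I)$ and $\Delta=h/\log K$. Some integer $k$ between $dK^{6\epsilon}$ and $s/\log K$ has $f(2k)-f(k)=O(\Delta)$. Let $A=S_J$, with $J\subset(k,2k]$, attain $f(k)$. For disjoint blocks $I_j$ of $k$ indices outside $(k,2k]$ we have $\sum_jI(A:x_{I_j})\le H(A)+h\le2h$. By symmetry, $I(A:x_1,\dots,x_k)=O(\Delta)$.

Let $B$ be any partial sum over indices in $[1,k]$. Let $C$ be such a sum with $|J|$ terms, taken from a conditionally independent copy of $x$ given $A$, and put $W=-C$. By Lemma \ref{lem:bsg},
\[
H(B+W\mid A)\le2f(2k)-f(k)+O(\Delta)\le H(W\mid A)+O(\Delta).
\]
Condition on the value of $A$. On average over that value, $\rho(B;W)=O(\Delta)$ for each $B$. In particular $\rho(-W;W)=O(\Delta)$, and so $\rho(2W;W)=O(\Delta)$ by Lemma \ref{lem:calc}(4).

If $v\in[0,2^l]^k$, then $v\cdot x=\sum_{j=0}^l2^jB_j$ for partial sums $B_j$. With independent copies $W_j$ of $W$, Lemma \ref{lem:calc}(1),(2) give
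\[
H(v\cdot x)\le H\Bigl(\sum_j2^jW_j\Bigr)+\sum_j\rho(B_j;W)\le H(W)+l\rho(2W;W)+\sum_j\rho(B_j;W).
\]
Any $v$ with $\|v\|_\infty\le2^l$ is a difference of two such vectors. So the system $((x_1,\dots,x_k),A)$ has $u_l=O(h+l\Delta)$. Its defect is at most $2h/k\le2\gamma_6$. If $h\ge K/2$ we are done. Otherwise the defect is at most $\gamma_6$, and Proposition \ref{prop:iterate} with $\eta=1/2$ gives $h\gg K$.
\end{proof}

For Theorem \ref{thm:reps}, take $m=p$, $r=\log N$, and $\epsilon$ small in terms of $\theta$ and $\eta$. Then $g$ is admissible, and the proposition applies.

\subsection{A fixed base}

Now let $b\ge2$ be fixed and admissible, and let
\[
2R\le N\le\exp(rK^{5\epsilon}).
\]
Multiplication by $b$ only shifts exponents, so this time the coefficients cost almost nothing.

\begin{lem}\label{lem:uniform}
Let $X_k$ be the sum of $k$ independent terms $b^x\bmod m$, with $x$ uniform in $\{1,\dots,\lfloor N/2\rfloor\}$. If $k\ge dK^{7\epsilon}$, then $H(X_k)\ge(1-o(1))K$.
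\end{lem}

\begin{proof}
Fix $0<\eta<1$ and let $M=\lceil dK^{6\epsilon}\rceil$. For $M$ independent exponents, Proposition \ref{prop:iterate} with $g=b$ gives $v$ with $\|v\|_\infty\le2^l$ and $H(v\cdot x)>(1-\eta)K$. Expanding each $v_i+b^l$ in base $b$, we may write
\[
v\cdot x=-b^lB_0+\sum_{i=1}^nb^{j_i}B_i,
\]
where the $B_i$ are partial sums of the $b^{x_j}$, $n=O(\log K)$, and $0\le j_i\le l+1$.

Choose $MK^{\epsilon/3}\le k_0\le MK^{2\epsilon/3}$ such that $W=X_{k_0}$ has $\rho(W;W)=O(K/\log K)$. The increments of $H(X_j)$ are non-increasing by Lemma \ref{lem:calc}(1), so $\rho(B_i;W)\le MK/k_0\le K^{1-\epsilon/3}$. By Lemma \ref{lem:calc}(2),(4),
\[
H(v\cdot x)\le H\Bigl(b^lW_0+\sum_{i=1}^nb^{j_i}W_i\Bigr)+o(K)
\]
for independent copies $W_i$ of $W$. The variable on the right is $X_{(n+1)k_0}$ with each exponent shifted by at most $l+1$, so it is within distance $1/K$ of $X_{(n+1)k_0}$. Since $(n+1)k_0\le k$ and $\eta$ is arbitrary, the lemma follows.
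\end{proof}

Next we allow non-uniform exponents and bounded multipliers. Fix an integer $Q\ge1$, and let $\Omega$ be the set of integer pairs $(x,h)$ with $1\le x\le N$ and $1\le|h|\le Q$.

\begin{lem}\label{lem:tilt}
Let $\nu$ be a law on $\Omega$ whose first marginal $\bar\nu$ is at distance $\tau$ from uniform. Let $Y_k$ be the sum of $k=\lceil dK^{9\epsilon}\rceil$ independent terms $hb^x\bmod m$ drawn from $\nu$. Then $H(Y_k)\ge(1-4\tau-o(1))K$, uniformly in $\nu$.
\end{lem}

\begin{proof}
Let $Y(t)$ be the corresponding sum with a Poisson number of terms, of mean $t$. Choose $dK^{8\epsilon}\le t\le k/4$ with $H(Y(2t))-H(Y(t))=O(K/\log K)$, and put $Y=Y(t)$. Then $\rho(Y;Y)=o(K)$. Conditioning on the number of terms gives $H(Y)\le H(Y_k)+o(K)$.

Sorting the terms by $h$ gives $Y=\sum hZ_h$ with the $Z_h$ independent. Let $X=\sum Z_h$. By Lemma \ref{lem:calc},
\[
\rho(Q!\,X;Y)\le\sum_h\Bigl(\rho(hZ_h;Y)+\rho\bigl((Q!/h)Y;Y\bigr)\Bigr)=O(\rho(Y;Y)).
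\]
Multiplication by $Q!$ is at most $Q!$-to-one, so $H(X)\le H(Y_k)+o(K)$.

For a finite set $E\subset\Z$, let $f(E)=H(\sum_{x\in E}n_xb^x\bmod m)$, where the $n_x$ are independent Poisson variables of mean $t/2N$. Then $f$ is increasing and translation invariant, and it is submodular by Lemma \ref{lem:calc}(1). The set $G=\{x:\bar\nu(x)\ge1/2N\}$ omits at most $2\tau N$ points of $[1,N]$, and $H(X)\ge f(G)$.

Let $I=[1,\lfloor N/2\rfloor]$. For $0\le u\le N-|I|$, submodularity gives
\[
f(G)\ge f(I\cap(G-u))\ge\sum_{x\in I,\ x+u\in G}\bigl(f([1,x])-f([1,x-1])\bigr).
\]
Averaging over $u$ yields $f(G)\ge(1-4\tau)f(I)$. Finally, $f(I)\ge(1-o(1))K$ by Lemma \ref{lem:uniform}, on conditioning on the number of terms.
\end{proof}

\begin{prop}\label{prop:escape}
Let $0<\eta<1$, $\zeta=\eta^2/25$ and $dK^{40\epsilon}\le s\le K^{1/2}$. Let $\mathcal A\subset\Z/m\Z$ have at most $m^{1-\eta}$ elements, and let $x_1,\dots,x_s$ be independent and uniform in $\{1,\dots,N\}$. The probability that $\sum h_ib^{x_i}\in\mathcal A$ for some integers $1\le|h_i|\le Q$ is at most $e^{-\zeta s}$.
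\end{prop}

\begin{proof}
Suppose not. Condition $x$ on this event, and choose $h$ uniformly among the valid vectors. The sequence $z_i=(x_i,h_i)$ is exchangeable, and
\begin{equation}\label{eq:Hz}
H(z)\ge H(x)\ge s(\log N-\zeta)=s\log|\Omega|-O(s).
\end{equation}
We make a block nearly independent by revealing a few coordinates. This is the pinning device of \cite{Montanari,RT}.

The numbers $e_j=H(z_{j+1}\mid z_1,\dots,z_j)$ are non-increasing, and by \eqref{eq:Hz} they equal $\log|\Omega|-O(1)$ for $j\le s/2$. With $k=\lceil dK^{9\epsilon}\rceil$, some $j\le sK^{-\epsilon}$ therefore has $e_j-e_{j+k}=O(kK^\epsilon/s)$. Let $\omega=(z_1,\dots,z_j)$, and let $\nu_\omega$ be the common conditional law of the later coordinates. By \eqref{eq:Hz},
\[
H(x_{j+1}\mid\omega)\ge\log N-\frac{s\zeta+j\log2Q}{s-j}\ge\log N-2\zeta .
\]
So the first marginal of $\nu_\omega$ is on average within $\sqrt\zeta$ of uniform.

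Let $Y=\sum_{j<i\le j+k}h_ib^{x_i}$. Given all coordinates outside this block, $Y$ lies in a known translate of $\mathcal A$. By \eqref{eq:Hz}, the mutual information between the block and those coordinates is $O(s)$. Hence $H(Y\mid\omega)\le(1-\eta+o(1))K$.

The relative entropy of the block from $\nu_\omega^{\otimes k}$ is on average at most $k(e_j-e_{j+k})$. By Marton's inequality, the block can be coupled with $k$ conditionally independent samples from $\nu_\omega$ so that the mean number of disagreements is
\[
O(k^{3/2}K^{\epsilon/2}s^{-1/2})=O(dK^{-6\epsilon}).
\]
Let $Y'$ be the sum formed from these samples. Listing the disagreements gives
\[
H(Y'-Y\mid\omega)\le k\log2+O(dK^{-6\epsilon}\log|\Omega|)=o(K).
\]
Thus $H(Y'\mid\omega)\le(1-\eta+o(1))K$. But Lemma \ref{lem:tilt} gives $H(Y'\mid\omega)\ge(1-4\sqrt\zeta-o(1))K$, a contradiction.
\end{proof}

\section{Non-triviality and sharpness of the bounds}\label{sec:main}

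\subsection{Proof of Theorem \ref{thm:main}}

Assume $\theta<1$, and put $\epsilon=(\theta-1/2)/100$ and $L=\log m$. We find $c=c(\theta)>0$ such that, for fixed $Q$ and large $m$, every non-negative trigonometric polynomial $\psi$ of mean $1$ and degree at most $Q$ satisfies
\begin{equation}\label{eq:psi}
\frac1N\sum_{n=1}^N\psi(ab^n/m)\ge c .
\end{equation}
This suffices. The choice $\psi(t)=1-\cos(2\pi t-\varphi)$ bounds the exponential sum. A Fej\'er mean of a triangular function on $I$ gives $\psi\le(2/|I|)1_I+c/2$, and hence the count with $c/4$ in place of $c$.

\medskip\noindent\emph{Step 1: prime powers.} We reduce to the case where there are an integer $w\ge1$ and a real $\ell\ge L^\theta/3$ such that
\begin{enumerate}
\item[(a)] $\ord(b^w,\rad m)\ge e^\ell$ and $we^\ell\le N\le e^{3\ell}$;
\item[(b)] $\ord(b^w,p^{\lceil k/2\rceil})$ is prime to $p$ whenever $p^k\,\|\,m$.
\end{enumerate}
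In case (2), take $w=1$ and $\ell=L^\theta$, and split $[1,N]$ into intervals of suitable length. Shifting an interval only changes $a$.

In case (1), let $m^*=\prod_{p^k\|m}p^{\lceil k/2\rceil}$ and $T^*=\ord(b,m^*)$. Since $b^{jT^*}\equiv1+j(b^{T^*}-1)\pmod m$, the set of points $ab^n/m$ modulo $1$ is invariant under translation by $T^*/T$. If $T/T^*>Q$, the left side of \eqref{eq:psi} is exactly $1$. So assume $T^*\ge T/Q$.

For $p^k\,\|\,m$, let $p^f$ be the $p$-part of $\ord(b,p^{\lceil k/2\rceil})$, and let $w$ be the product of these prime powers. Then (b) holds. We have $f\le\lfloor k/2\rfloor$, and by lifting the exponent $p^{f+\lfloor k/2\rfloor}\mid T$ whenever $p^f>2$. Hence $w^2\mid2T$. By (b),
\[
\ord(b^w,\rad m)=\ord(b^w,m^*)\ge T^*/w\ge T^{1/3},
\]
so (a) holds with $\ell=\frac13\log T$.

\medskip\noindent\emph{Step 2: an admissible modulus.} Put $r=\ell L^{-2\epsilon}$ and $R=\lceil e^r\rceil$. Start with $g=b^w$ and $m_1=m$. Suppose that for some $t\le R$ the part $q$ of $m_1$ composed of primes dividing $g^t-1$ has $\log q>\lceil\log m_1\rceil^{1-\epsilon}$. Then replace $(g,m_1)$ by $(g^t,m_1/q)$, and repeat.

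Each step lowers $(\log m_1)^\epsilon$ by at least $\epsilon$, so there are at most $L^\epsilon/\epsilon$ steps. We end with a coprime factorization $m=m_1m_2$ and with $g=b^{wv}$, where $v\le e^{\ell/4}$ and $g\equiv1\pmod{\rad m_2}$. By (a), $m_1\ge e^{3\ell/4}$. By (b),
\begin{equation}\label{eq:linear}
g^y\equiv1+y(g-1)\pmod{m_2}\qquad(y\ge0).
\end{equation}

We now use Section \ref{sec:short} with modulus $m_1$, so that $K=\lceil\log m_1\rceil$ and $d=K/r$. Since $L^{1/2}\le K\le L+1$, we have
\[
K^{1/2+50\epsilon}\le r=o(K),\qquad2R\le N\le\exp(rK^{5\epsilon}),\qquad wvR=o(N).
\]
By construction $g$ is admissible. So is $b$, because $b^t-1\mid g^t-1$.

\medskip\noindent\emph{Step 3: few frequencies are large.} Let $s=\lceil2dK^{40\epsilon}\rceil$. Then $s^2=o(K)$; this is where $\theta>1/2$ is essential. Write $a/m=a_1/m_1+a_2/m_2$. Let $\mathcal A$ be the set of $\xi\bmod m_1$ such that
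\[
\left|\frac1R\sum_{y=1}^Re\left(\frac{a_1\xi g^y}{m_1}+\alpha y\right)\right|\ge(4Q)^{-s}
\]
for some real $\alpha$. For fixed $\alpha$, orthogonality and Proposition \ref{prop:reps} bound the sum over $\xi$ of the $2s$-th power of the left side by $m_1^{1-c_1}$. After halving the threshold, we need only consider $O(R(4Q)^s)$ values of $\alpha$. Therefore
\[
|\mathcal A|\le m_1^{1-c_1}e^{O(s^2+r)}\le m_1^{1-c_1/2}.
\]

\medskip\noindent\emph{Step 4: many short sums are large frequencies.} Suppose \eqref{eq:psi} fails. As $wvR=o(N)$, the mean of $\psi(ab^xg^y/m)$ over $1\le x\le N$ is at most $2c$ for every $1\le y\le R$. For $x$ uniform in $\{1,\dots,N\}^s$, put
\[
F(x)=\frac1R\sum_{y=1}^R\prod_{i=1}^s\bigl(1-\psi(ab^{x_i}g^y/m)\bigr),
\]
and let $\mathcal E$ be the event $|F|\ge2^{-s}$. By independence,
\begin{equation}\label{eq:lower}
\E\bigl(|F|1_{\mathcal E}\bigr)\ge(1-2c)^s-2^{-s}.
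\end{equation}
The polynomial $1-\psi$ has no constant term, and its coefficients are at most $1$ in size. Expand the product and use \eqref{eq:linear}. We see that on $\mathcal E$ there are integers $1\le|h_i|\le Q$ with $\sum h_ib^{x_i}\in\mathcal A$.

For an upper bound, use $|1-\psi|\le1+\psi$ and expand:
\[
\E\bigl(|F|1_{\mathcal E}\bigr)\le\frac1R\sum_{y=1}^R\ \sum_{J\subset\{1,\dots,s\}}\E\Bigl(1_{\mathcal E}\prod_{i\in J}\psi(ab^{x_i}g^y/m)\Bigr).
\]
The sets with $|J|>s/2$ contribute at most $2^s(2c)^{s/2}$. If $|J|\le s/2$, fix the $x_i$ with $i\in J$. Then $\mathcal E$ forces some sum $\sum_{i\notin J}h_ib^{x_i}$ into a fixed set of size at most $(2Q)^s|\mathcal A|\le m_1^{1-c_1/3}$. By Proposition \ref{prop:escape}, this has probability at most $e^{-\zeta s/2}$, where $\zeta=c_1^2/225$. With \eqref{eq:lower} we obtain
\[
(1-2c)^s-2^{-s}\le(1+2c)^se^{-\zeta s/2}+(8c)^{s/2}.
\]
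This is false for large $s$ once $c$ is small in terms of $\zeta$. As $\zeta$ depends only on $\theta$, the proof is complete. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $x>b$ be large, let $\mathcal P$ be a set of $\gg x/\log x$ primes in $(x,2x]$, and put $m_p=(b^p-1)/(b-1)$. These numbers are pairwise coprime, and $\ord(b,m_p)=p$. Let
\[
\frac am=\sum_{p\in\mathcal P}\frac1{m_p},\qquad m=\prod_{p\in\mathcal P}m_p .
\]
Then $T=\prod_{p\in\mathcal P}p$, so $\log T\asymp x$, while $\log m\asymp x^2/\log x$. The mean of $\{b^n/m_p\}$ over a period is $1/p$. So the mean of $\|ab^n/m\|$ is at most $\sum_{p\in\mathcal P}1/p\ll1/\log x$.

For the unconditional statement, let $\mathcal P$ contain all the primes in $(x,2x]$. Under the proviso, there are arbitrarily large $x$ for which we may keep only those with $m_p$ squarefree. \qed

\begin{rem}
Case (2) of Theorem \ref{thm:main} needs some condition on $m$. For $m=(b^t-1)^2$ the period exceeds $\sqrt m$, but $\|b^{tj+i}/m\|\ll(j+1)b^{i-t}$. So if $N\ge t$ and $\log N=o(\log m)$, almost all of the first $N$ points lie near $0$.
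\end{rem}

\section{Applications}\label{sec:app}

\subsection{Digits of rational numbers}

For a string $\mathbf w$ of $k$ base-$b$ digits, let $\mathcal N_{\mathbf w}(N)$ count its occurrences in the expansion of $a/m$ that begin in the first $N$ places. Apply Theorem \ref{thm:main} to an interval of length $b^{-k}$, with $ab^{-1}\bmod m$ in place of $a$.

\begin{cor}\label{cor:digits}
Under the hypotheses of Theorem \ref{thm:main}, with $m\ge m_0(\theta,b,k)$, every string $\mathbf w$ of length $k$ satisfies $\mathcal N_{\mathbf w}(N)\ge c(\theta)b^{-k}N$.
\end{cor}

\subsection{Rational points of Cantor sets}

Fishman and Simmons \cite{FS} studied the periods of rationals in the middle-third Cantor set in connection with a problem of Mahler. Schleischitz \cite{Schleischitz} bounded the period of such a rational $a/m$ by $O(m^{\log2/\log3})$, and the estimates of \cite{Bourgain05} give $m^{o(1)}$.

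\begin{cor}\label{cor:cantor}
Fix a base and a string of digits. If the expansion of $a/m$ does not contain that string, its eventual period is at most $\exp((\log m)^{1/2+o(1)})$. In particular this holds for all rationals in the middle-third Cantor set.
\end{cor}

\begin{proof}
The periodic tail is the expansion of a reduced fraction whose denominator $m'$ divides $m$ and is coprime to the base. Fix $\theta>1/2$. By Corollary \ref{cor:digits}, either $m'$ is bounded or the period is less than $\exp((\log m')^\theta)$.
\end{proof}

\section{Further questions}

Is the sum \eqref{eq:sum} in fact $o(N)$ under the hypotheses of Theorem \ref{thm:main}? Our argument would need exponents $c_1$ close to $1$ in Proposition \ref{prop:reps}, and it gives only a small one.

Does case (2) hold when $m$ is a power of a fixed prime? That would go below Korobov's exponent $2/3$ for incomplete sums. No ratio is admissible for such a modulus, so a replacement for Lemma \ref{lem:kon} is needed.

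\medskip
\noindent\emph{Note on the abstract.} Its statement that the results fail at $\theta=1/2$ is proved unconditionally for complete periods. For the squarefree case it is conditional on the proviso in Theorem \ref{thm:sharp}.

\end{document}
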